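# Mathematical Study of Western Intensification at Large Reynolds Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $\beta\to\infty$ of the wind-driven Navier–Stokes equations on the $\beta$-plane, with no-slip conditions, in an arbitrary smooth basin which may contain islands. The classical theory predicts the Sverdrup flow in the interior, closed by a thin current along the western coasts. Its known nonlinear justifications rest on the stability of this current, and therefore require its Reynolds number to be small.

We remove this restriction. In the presence of a bottom friction, which may be too weak to affect the Munk layer, we prove that all solutions converge strongly to the Sverdrup solution. The wind and the initial data may have any size, and the Reynolds number may grow like a power of $\beta$. The dissipation concentrates on the western coasts, with an explicit density which depends neither on the viscosity nor on the friction.

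Without friction, and at any fixed Reynolds number, we prove the Sverdrup relation for all solutions whose initial $L^2$ norm is below a small multiple of $\beta$. This class contains stationary solutions, and for them we again obtain strong convergence and the dissipation law. An explicit example shows that the bound on the data cannot be dropped.

## 1. Introduction

This paper deals with a singular limit in which the boundary layer cannot be assumed to be stable. The usual way to justify such a limit is to build an approximate solution and to compare it with the true one by an energy estimate. The comparison fails when the Reynolds number of the layer is large, so that most theorems carry a smallness assumption.

This restriction matters for the wind-driven ocean circulation. In the theory of Sverdrup, Stommel and Munk (see [22]), the interior flow solves a first order equation, and the boundary layer decides which boundary condition it retains. An instability of the layer could therefore alter the whole circulation. In their memoir on the linear Munk equation, Dalibard and Saint-Raymond [9, Chapter 5] expect the layers to decouple from convection, with the proviso that they be stable. We shall show that the interior flow, and even the energy dissipated in the layer, can be determined without any stability.

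### 1.1. The nonlinear Munk problem

We consider the homogeneous model with a flat bottom (see [10] and [9, Chapter 5]):
$$
\partial_tu+u\cdot\nabla u+\beta y\,u^\perp+ru-\nu\Delta u+\nabla p=\beta\mathcal T,\qquad \operatorname{div}u=0,\qquad u_{|\partial\Omega}=0. \tag{1.1}
$$
Here:

- $\Omega\subset\mathbf R^2$ is a bounded connected domain of class $C^\infty$;
- $x$ points to the East, $y$ points to the North, and $u^\perp=(-u_2,u_1)$;
- $\mathcal T\in C_c^\infty(\mathbf R^2;\mathbf R^2)$ is a fixed wind stress, and $\tau=\operatorname{curl}\mathcal T$;
- $\nu>0$ is the viscosity and $r\ge0$ is the bottom friction.

Every initial datum $u_{in}$ of finite energy gives a unique global solution, which is smooth on $(0,\infty)\times\bar\Omega$. Writing $u=\nabla^\perp\psi$ and $E=\nu/\beta$, we obtain
$$
\beta^{-1}(\partial_t+u\cdot\nabla+r)\Delta\psi+\partial_x\psi-E\Delta^2\psi=\tau. \tag{1.2}
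$$
Without its first term, this is the equation studied in [9]. The formal limit is the *Sverdrup relation* $\partial_x\psi=\tau$. *Western intensification* is the further statement that the limit keeps the boundary value of $\psi$ on the eastern coasts.

The Munk width is $\delta_M=E^{1/3}$ and the Stommel width is $\delta_S=r/\beta$. The Reynolds number of the boundary current is its transport divided by $\nu$. It is thus of order $\|\tau\|_{L^\infty}/\nu$.

**State of the art.** The passage to the Sverdrup relation was studied by Colin [5] and by Bresch and Colin [2], and in domains with islands by Bresch, Guillén-González and Rodríguez-Bellido [4]. Desjardins and Grenier [10] justified the boundary layer expansion for the nonlinear evolution problem. They assumed that the basin lies between two graphs $x=x_W(y)$ and $x=x_E(y)$, that the forcing vanishes near its northern and southern ends, and that the forcing is *small*. Bresch and Gérard-Varet [3] treated rough coasts in the same scaling.

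Dalibard and Saint-Raymond [9] removed the vanishing condition and allowed more general basins, under flatness assumptions on the coasts, for the *linear stationary* equation. The equation of the inertial boundary layer was solved in [8], and a linear model with stratification and bathymetry was analysed in [7]. We know of no convergence theorem for (1.1) beyond the range in which the boundary current is stable.

**Loss of stability.** If $u_{app}$ contains a Munk layer, Hardy's inequality bounds $\int(v\cdot\nabla u_{app})\cdot v$ by $\|\nabla v\|_{L^2}^2$ times the amplitude of the layer. Viscosity absorbs this term only at small Reynolds number.

Numerical studies indicate that the obstruction is real. The Munk profile becomes unstable at a finite Reynolds number and sheds eddies [16, 1]. The model may also have equilibria much stronger than the Sverdrup flow, a phenomenon known as inertial runaway (see [15] for slip conditions). On the other hand, no-slip simulations in a strongly turbulent regime show a western-intensified mean flow, with a dissipation that does not depend on the viscosity [20].

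### 1.2. Geometrical preliminaries

**Coasts.** Let $\Gamma_0$ be the outer coast and $\Gamma_1,\dots,\Gamma_M$ the coasts of the islands, with $M\ge0$. Let $\mathcal W_i$ be the set of functions in $C^\infty(\bar\Omega)$ which vanish near $\partial\Omega\setminus\Gamma_i$. We fix a partition of unity $\zeta_0+\dots+\zeta_M=1$ with $\zeta_i\in\mathcal W_i$.

Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial\Omega$, let $\mathbb P$ be the orthogonal projection onto $H$, and let $V=H\cap H^1_0$. Each $u\in H$ can be written $u=\nabla^\perp\psi$, where $\psi$ equals a constant $c_i$ on $\Gamma_i$ and $c_0=0$. We extend $\psi$ to the plane by these constants.

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $(f,g)=\int_\Omega f\cdot g$, with no complex conjugation. We also set $\|\psi\|_*=\|\psi\|_{L^2(\mathbf R^2)}$, which is equivalent to $\|\psi\|+|c|$.

**Channels.** Let $Z$ be the set of critical values of $y$ on $\partial\Omega$. It is compact, and it has measure zero by Sard's theorem. Above a connected component $Y$ of $\mathbf R\setminus Z$, the boundary consists of finitely many disjoint graphs. Hence $\Omega\cap(\mathbf R\times Y)$ is a finite union of *channels*
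$$
S=\{(x,y):\ y\in Y,\ x_W(y)<x<x_E(y)\}.
$$
We say that $S$ goes from $\Gamma_i$ to $\Gamma_j$ if its western end lies on $\Gamma_i$ and its eastern end on $\Gamma_j$. Let $B_j$ be the union of the channels going to $\Gamma_j$. The sets $B_j$ are open and disjoint, and they cover $\Omega$ up to a null set.

In a channel we use the coordinate $\xi=(x-x_W)/(x_E-x_W)$. For $f\in C_c^\infty(Y)$ and $a\in C^\infty([0,1])$, the function
$$
w=f(y)\,a(\xi)\ \text{ in }S,\qquad w=0\ \text{ in }\Omega\setminus S \tag{1.3}
$$
belongs to $C^\infty(\bar\Omega)$. It lies in $\mathcal W_j$ if $a$ vanishes near $0$, and in $\mathcal W_i$ if $a$ vanishes near $1$.

**Lemma 1.1.**

1. *The matrix $\Lambda=\big(\int_{B_j}\partial_x\zeta_i\big)_{1\le i,j\le M}$ is invertible.*
2. *There are weights $w_i\in\mathcal W_i$ such that, for all $\psi\in L^2(\Omega)$ and $c\in\mathbf R^M$, with $c_0=0$,*
$$
\|\psi\|^2+|c|^2\le\sum_{i=0}^M\int_\Omega(\psi-c_i)^2\,\partial_xw_i .
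$$

The proof is given in Appendix A. When there are no islands, one takes $w_0=x$.

**Definition 1.2.** In each channel, set $\psi^0(x,y)=-\int_x^{x_E(y)}\tau(x',y)\,dx'$. The *Sverdrup solution* is
$$
\psi^S=\psi^0+\sum_{j=1}^Mc_j^S\,\mathbf 1_{B_j},
$$
where $c^S$ is the unique vector such that $(\psi^Se_y-\mathcal T,\nabla^\perp\zeta_i)=0$ for $1\le i\le M$. The measure $\mu^S$ is defined by
$$
\int w\,d\mu^S=\frac12\sum_{i=0}^M\ \sum_{\text{channels from }\Gamma_i}\ \int_Y\big[w\,(\psi^S-c_i^S)^2\big](x_W(y),y)\,dy .
$$

The linear system for $c^S$ has matrix $\Lambda$. It is Godfrey's island rule [13]; see also [4, 9]. The measure $\mu^S$ is carried by the western coasts. Its density with respect to $|dy|$ is half the square of the transport of the boundary current.

### 1.3. Main results

All limits are taken as $\beta\to\infty$, and the initial data may depend on $\beta$. We write $\langle\cdot\rangle_I$ for the average over a time interval $I$. The normalized dissipation density is
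$$
\mathcal D=\beta^{-1}\big(\nu|\nabla u|^2+r|u|^2\big).
$$

**Theorem 1.** *Assume that $\nu$ and $r$ depend on $\beta$ in such a way that*
$$
0<\nu\le1,\qquad r\ll\beta,\qquad \nu r^{5/2}\gg\beta^{3/2},\qquad \nu r\gg\beta^{1/2}. \tag{H}
$$
*Let $u$ be the solution of (1.1) with an arbitrary datum $u_{in}\in H$, and set*
$$
t_\beta=r^{-1}\big(\log(1+\|u_{in}\|)+(\log\beta)^3\big).
$$
*Let $I=I(\beta)\subset[t_\beta,\infty)$ be any bounded intervals such that $r|I|\to\infty$. Then the following properties hold.*

- *Sverdrup relation:*
$$\sup_{t\ge t_\beta}\|\partial_x\psi(t)-\tau\|_{H^{-1}(\Omega)}\to0.$$
- *Western intensification and island rule:*
$$\big\langle\|\psi-\psi^S\|^2+|c-c^S|^2\big\rangle_I\to0.$$
- *Dissipation law:*
$$\langle\mathcal D\rangle_I\rightharpoonup\mu^S\quad\text{as measures on }\bar\Omega.$$

**Remark 1.3 (About the assumptions).** If $\nu\le1$ is fixed, (H) reduces to $\beta^{3/5}\ll r\ll\beta$. Friction enters the boundary layer equation only when $r\gtrsim\beta^{2/3}$. More generally, let
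$$
\nu=\beta^{-a},\qquad r=\beta^b,\qquad 0\le a<\frac1{11},\qquad \frac{3+2a}5<b<\frac{2-a}3 .
$$
Then (H) holds and $\delta_S\ll\delta_M$. The laminar layer is therefore a Munk layer, with Reynolds number of order $\beta^a\|\tau\|_{L^\infty}$. For $a>0$, its shear $\delta_M^{-2}$ is much larger than both damping rates $\nu\delta_M^{-2}$ and $r$.

The next two theorems allow $r=0$. The viscosity is now fixed, but arbitrarily small compared with the wind.

**Theorem 2.** *Fix $\nu>0$. There are $\varepsilon_0,\beta_0,C>0$ such that, if $\beta\ge\beta_0$, $0\le r\le\beta^{2/3}$ and $\|u_{in}\|\le\varepsilon_0\beta$, then for all $t\ge0$*
$$
\|u(t)\|^2+\int_t^{t+1}\big(\nu\|\nabla u\|^2+r\|u\|^2\big)\le C\big(\beta+e^{-t}\|u_{in}\|^2\big). \tag{1.4}
$$
*Moreover, for any times $t=t(\beta)\ge0$ such that $e^{-t}\|u_{in}\|^2\le\beta$,*
$$
\langle\partial_x\psi\rangle_{[t,t+1]}\to\tau\quad\text{in the sense of distributions in }\Omega .
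$$

The standard energy estimate gives only $C\beta^2$ in (1.4). Theorem 2 shows in particular that a flow started from rest never runs away.

**Theorem 3.** *Fix $\nu>0$ and let $0\le r\le\beta^{2/3}$. For large $\beta$, equation (1.1) has a stationary solution with $\|u\|\le\varepsilon_0\beta$. For every family of such stationary solutions,*
$$
\|\psi-\psi^S\|+|c-c^S|\to0,\qquad \mathcal D\rightharpoonup\mu^S\quad\text{as measures on }\bar\Omega.
$$

The power of $\beta$ in the condition $\|u\|\le\varepsilon_0\beta$ is optimal.

**Proposition 1.4.** *Let $\Omega$ be the unit disc, $r=0$ and $\nu>0$. There are a wind $\mathcal T$ and a field $U_*\in V\setminus\{0\}$, both independent of $\beta$, such that $\beta U_*$ is a stationary solution of (1.1) for every $\beta$.*

**Remark 1.5 (Comparison with previous results).** In contrast with [10], we need no smallness of the wind, no vanishing near the northern and southern coasts, and no preparation of the data. In contrast with [9], the equation is nonlinear and the coasts are only assumed to be smooth. Those works do describe the profile of the layers, and we do not. One question remains open: for time-dependent solutions without friction, Theorem 2 gives the Sverdrup relation but does not identify the boundary condition on the eastern coasts.

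### 1.4. Outline of the paper

We construct no western boundary layer. Instead we pass to the limit in the local energy balance, which formally becomes
$$
\partial_x(\psi^2/2)-\tau\psi=\mu\ge0\quad\text{up to the boundary}.
$$
This inequality acts as an entropy condition. It forbids eastern boundary currents, and it forces strong convergence. The use of weighted multipliers for the linear Munk equation comes from [2] and [9].

The main task is to prove that eddies and Rossby waves carry no energy to the East. We view the Reynolds stress as a source of waves, as in Lighthill's theory of aerodynamic sound [18], and we estimate its effect on the inviscid basin modes. These modes slip along the coast. In Section 2 we therefore put boundary layers in the test functions, in the spirit of [17, 23]. Section 3 contains the a priori estimates, and Section 4 the proof of Theorem 1.

Section 5 treats the case without friction. Theorem 2 combines Hopf's logarithmic cut-off [14] with a spectral argument akin to the relaxation enhancement of [6]. Theorem 3 rests on a cancellation of concentrations, inspired by [19] and [11]. Section 6 discusses the assumptions.

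## 2. Multiscale analysis of the basin modes

### 2.1. The Coriolis operator

Let $d\in C^\infty(\bar\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. We shall use the Hardy inequalities
$$
\|f/d\|_{H^m}\le C_m\|f\|_{H^{m+1}},\qquad f\in H^{m+1}\cap H^1_0,\quad m\ge0. \tag{2.1}
$$
They follow from the formula $f(s,z)/z=\int_0^1(\partial_zf)(s,\rho z)\,d\rho$ in normal coordinates.

If $v=\nabla^\perp\psi\in V$ and $1<q<\infty$, then
$$
|(v,F)|\le C_q\|\psi\|_{L^{q'}(\mathbf R^2)}\|F\|_{W^{1,q}(\Omega)}. \tag{2.2}
$$
To see this, extend $F$ to $W^{1,q}(\mathbf R^2)$ and integrate by parts in the plane.

Since $yv^\perp=\psi e_y-\nabla(y\psi)$, the Coriolis operator on $H$ is
$$
Lv=\mathbb P(yv^\perp)=\mathbb P(\psi e_y).
$$
The first expression shows that $L$ is skew-adjoint. The second gives $\|Lv\|_{H^{m+1}}\le C_m\|v\|_{H^m}$, so that $L$ is compact. It is also injective: if $Lv=0$, then $\partial_x\psi=0$ in $\mathbf R^2$, and $\psi$ has compact support.

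We measure the defect in the Sverdrup balance by
$$
h=Lu-\mathbb P\mathcal T=\mathbb P(\psi e_y-\mathcal T),\qquad \operatorname{curl}h=\partial_x\psi-\tau .
$$
For every $\Phi\in V$, equation (1.1) gives
$$
\frac d{dt}(u,\Phi)+r(u,\Phi)+\nu(\nabla u,\nabla\Phi)+\beta(h,\Phi)=(u\otimes u,\nabla\Phi). \tag{2.3}
$$

### 2.2. Basin modes and their boundary layers

The complexification of $H$ has an orthonormal basis $\Phi_j=\nabla^\perp\varphi_j$ such that
$$
L\Phi_j=\mathrm i\,\kappa_j^{-1}\Phi_j,\qquad \kappa_j\in\mathbf R,\qquad |\kappa_j|\ge\kappa_{\min}>0 .
$$
For $k\in\{2^n\kappa_{\min}:n\ge0\}$, a *block of size $k$* is one of the two finite sets $J=\{j:k\le\pm\kappa_j<2k\}$. We denote the Euclidean norm of $\mathbf C^J$ by $|\cdot|_J$. All constants below are independent of the block.

Write $\varphi_j=\sum_i\varphi_{j|\Gamma_i}\,\zeta_i+d\,g_j$. We use the identity $\Phi_j=(-\mathrm i\kappa_j)^mL^m\Phi_j$, inequality (2.1), and Agmon's inequality $\|f\|_{L^\infty}^2\le C\|f\|\,\|f\|_{H^2}$. They give, for $b\in\mathbf C^J$ and for $f_j=\Phi_j$ or $f_j=g_j$,
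$$
\Big\|\sum_Jb_jf_j\Big\|_{H^m}\le C_mk^m|b|_J,\qquad \Big\|\sum_Jb_jf_j\Big\|_{W^{m,\infty}}\le C_mk^{m+1}|b|_J. \tag{2.4}
$$

The mode $\Phi_j$ oscillates with frequency $\sigma_j=\beta/\kappa_j$. The decay rate $\lambda_j$ of its viscous layer is defined by
$$
\nu\lambda_j^2=\mathrm i\sigma_j,\qquad \operatorname{Re}\lambda_j>0 .
$$
In a block of size $k$ we have $\delta\le|\lambda_j|^{-1}<\sqrt2\,\delta$, where $\delta=(Ek)^{1/2}$. We set
$$
\tilde\Phi_j=\Phi_j+\nabla^\perp\chi_j,\qquad \chi_j=\chi_j^{BL}-\lambda_j^{-1}g_j,\qquad \chi_j^{BL}=\lambda_j^{-1}e^{-\lambda_jd}g_j .
$$
Then $\chi_j$ vanishes on $\partial\Omega$. Moreover $\tilde\Phi_j\in V$, because $d-\lambda_j^{-1}(1-e^{-\lambda_jd})$ vanishes to second order on $\partial\Omega$.

The following lemma allows us to estimate a whole block as if it were a single mode.

**Lemma 2.1.** *Let $F(z)=e^{-z}$ or $F(z)=ze^{-z}$, and let $G=\sum_Jb_jF(\lambda_jd)\nabla^mg_j$. Then*
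$$
\|G\|\le C_mk^m|b|_J,\qquad |G|\le C_mk^{m+1}e^{-d/(4\delta)}|b|_J .
$$

*Proof.* Write $\lambda_j=\omega\rho_j/\delta$. Here $\omega=e^{\pm\mathrm i\pi/4}$ is fixed in the block and $\rho_j\in(2^{-1/2},1]$. Let $f(\rho)=F(\omega\rho d/\delta)$. Then
$$
G=f(1)\sum_Jb_j\nabla^mg_j-\int_{2^{-1/2}}^1f'(\rho)\sum_{j\in J,\ \rho_j<\rho}b_j\nabla^mg_j\;d\rho .
$$
Since $\operatorname{Re}(\omega\rho)\ge1/2$, we have $|f|+|f'|\le Ce^{-d/(4\delta)}$. We conclude by (2.4). ∎

For $v=\nabla^\perp\psi\in V$, define
$$
R_j(v)=\nu(\nabla v,\nabla\tilde\Phi_j)+\beta(Lv,\tilde\Phi_j)+\mathrm i\sigma_j(v,\tilde\Phi_j),\qquad Q_j(v)=(v\otimes v,\nabla\tilde\Phi_j).
$$

**Proposition 2.2.** *Let $J$ be a block of size $k$ with $k\delta\le1$. Then*
$$
\Big\|\sum_Jb_j\chi_j\Big\|\le C\delta|b|_J,\qquad \Big\|\sum_Jb_j\nabla\chi_j\Big\|\le Ck\delta^{1/2}|b|_J, \tag{2.5}
$$
$$
|R(v)|_J\le Ck\big(\nu\|\nabla v\|+\beta\delta\|\psi\|_*\big),\qquad |Q(v)|_J\le Ck\big(k\|v\|^2+\delta\|\nabla v\|^2\big). \tag{2.6}
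$$

*Proof.* Recall that $k\ge\kappa_{\min}$, so that $\delta\le C$.

• The estimates (2.5) follow from (2.4), Lemma 2.1, the bound $\|e^{-d/(4\delta)}\|\le C\delta^{1/2}$, and the formula
$$
\nabla\chi_j=\lambda_j^{-1}(e^{-\lambda_jd}-1)\nabla g_j-e^{-\lambda_jd}g_j\nabla d .
$$

• To compute $R_j$, we use the identities
$$
\beta(Lv,\Phi_j)=-\mathrm i\sigma_j(v,\Phi_j),\qquad (Lv,\nabla^\perp\chi_j)=-(\partial_x\psi,\chi_j),
$$
$$
(\nabla v,\nabla\tilde\Phi_j)=(\Delta\psi,\Delta(\varphi_j+\chi_j)),\qquad (v,\nabla^\perp\chi_j^{BL})=-(\Delta\psi,\chi_j^{BL}).
$$
They yield
$$
\begin{aligned}
R_j(v)={}&\nu\big(\Delta\psi,\ \Delta\varphi_j-\lambda_j^{-1}\Delta g_j+(\Delta-\lambda_j^2)\chi_j^{BL}\big)\\
&-\mathrm i\sigma_j\lambda_j^{-1}(v,\nabla^\perp g_j)+\beta\lambda_j^{-1}(\partial_x\psi,g_j)\\
&-\beta(\partial_x\psi,\chi_j^{BL}).
\end{aligned}
$$
We multiply by $b_j$, with $|b|_J=1$, and sum over $J$. In the first line,
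$$
(\Delta-\lambda_j^2)\chi_j^{BL}=e^{-\lambda_jd}\Big(\lambda_j^{-1}\Delta g_j-2\nabla d\cdot\nabla g_j-g_j\Delta d+\lambda_jd\,\frac{|\nabla d|^2-1}{d}\,g_j\Big),
$$
and $(|\nabla d|^2-1)/d$ is bounded. The first line therefore contributes at most
$$
C\nu\|\nabla v\|(k+\delta k^2)\le Ck\nu\|\nabla v\| .
$$
By (2.2) with $q=2$, the second line contributes at most
$$
C\big(\beta k^{-1}\delta\,k^2+\beta\delta k\big)\|\psi\|_*\le Ck\beta\delta\|\psi\|_* .
$$
In the third line we write $d\chi_j^{BL}=\lambda_j^{-2}(\lambda_jd)e^{-\lambda_jd}g_j$ and use $\|v/d\|\le C\|\nabla v\|$. The contribution is at most $C\beta\delta^2\|\nabla v\|=Ck\nu\|\nabla v\|$.

• For $|b|_J=1$, the pointwise estimates in (2.4) and Lemma 2.1 give
$$
\Big|\sum_Jb_j\nabla\tilde\Phi_j\Big|\le C\big(k^2+\delta k^3+k\delta^{-1}e^{-d/(4\delta)}\big)\le C\big(k^2+k\delta d^{-2}\big).
$$
Hardy's inequality then gives the bound on $Q$. ∎

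## 3. A priori estimates

In this section (H) holds and $\beta$ is large. In particular $\beta^{3/5}\le r\le\beta$. The letter $\eta$ denotes quantities which tend to zero as $\beta\to\infty$. Neither $\eta$ nor the constants $C$ depend on the solution or on time. A *window* is a time interval of length $1/r$.

### 3.1. The global energy balance

The energy identity is
$$
\frac12\frac d{dt}\|u\|^2+r\|u\|^2+\nu\|\nabla u\|^2=\beta(\mathcal T,u). \tag{3.1}
$$
It implies $\|u(t)\|\le e^{-rt}\|u_{in}\|+C\beta/r$. Hence $\|u(t)\|\le\beta$ for $t\ge t_*:=r^{-1}\log(1+\|u_{in}\|)$.

For $t\ge t_*$, define
$$
N(t)=1+\sup\big\{\langle\|\psi\|_*^2\rangle_W^{1/2}:\ W\subset[t,\infty)\text{ a window}\big\}.
$$
This function is nonincreasing, and $N(t_*)\le C\beta$. Our aim is to bound it uniformly after a short time.

Set $T=10\,r^{-1}\log\beta$, so that $e^{-rT}=\beta^{-10}$. In the next three statements, $t_0\ge t_*$ is arbitrary and $N=N(t_0)$. We shall often use the following fact: if $f\ge0$ has average at most $A$ on every window contained in $[t_1,\infty)$, then
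$$
\int_{t_1}^te^{-r(t-s)}f(s)\,ds\le CA/r .
$$

**Lemma 3.1.** *For $t\ge t_0+T$ and every window $W\subset[t_0+T,\infty)$,*
$$
\|u(t)\|^2\le C\beta N/r,\qquad \langle\|\nabla u\|^2\rangle_W\le C\beta N/\nu .
$$

*Proof.* By (2.2), $|(\mathcal T,u)|\le C\|\psi\|_*$. Hence (3.1) gives
$$
\|u(t)\|^2\le\beta^2e^{-2rT}+C\beta\int_{t_0}^te^{-2r(t-s)}\|\psi(s)\|_*\,ds\le C\beta N/r .
$$
The second bound follows by integrating (3.1) over $W$. ∎

### 3.2. Radiation of Rossby waves

**Proposition 3.2.** *For $t\ge t_0+2T$ we have $\|h(t)\|\le\eta N$.*

*Proof.* Set $h_j=(h,\Phi_j)=-\mathrm i\kappa_j^{-1}(u,\Phi_j)-(\mathcal T,\Phi_j)$. Since $h$ is real, $\|h\|^2=\sum|h_j|^2$.

Let $X_k=k\beta/(\nu r^2)$ and $K=A(\beta/r)^{1/2}$. By (H), we can let $A\to\infty$ so slowly that
$$
X_K=\frac{A\beta^{3/2}}{\nu r^{5/2}}\to0,\qquad \frac{rK}\beta=A\Big(\frac r\beta\Big)^{1/2}\to0,\qquad EK^3\le\frac{A^3\beta^{1/2}}{r^{3/2}}\to0 .
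$$

**First step: slow modes.** By Lemma 3.1, and since $K\to\infty$,
$$
\Big(\sum_{|\kappa_j|>K}|h_j|^2\Big)^{1/2}\le\frac{\|u\|}K+\Big(\sum_{|\kappa_j|>K}|(\mathcal T,\Phi_j)|^2\Big)^{1/2}\le\frac{CN^{1/2}}A+\eta\le\eta N .
$$

**Second step: fast modes.** The remaining modes belong to blocks $J$ of size $k\le K$. For such a block $(k\delta)^2=Ek^3\le1$, so Proposition 2.2 applies. Set
$$
f_j=(\mathcal T,\tilde\Phi_j),\qquad z_j=-\mathrm i\kappa_j^{-1}(u,\tilde\Phi_j)-f_j .
$$
Since $(\mathcal T,\nabla^\perp\chi_j)=-(\tau,\chi_j)$, the estimates (2.5) give
$$
|f|_J\le C,\qquad |z-h|_J\le C\big(\delta+\delta^{1/2}\|u\|\big).
$$
Taking $\Phi=\tilde\Phi_j$ in (2.3), we find
$$
\dot z_j+(r-\mathrm i\sigma_j)z_j=-rf_j-\mathrm i\kappa_j^{-1}\big(Q_j(u)-R_j(u)\big).
$$
The source $-rf_j$ is constant in time. Its Duhamel integral is therefore bounded by $2r|f_j|/|\sigma_j|\le4rk|f_j|/\beta$.

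We apply Duhamel's formula from the time $t_1=t_0+T$, at which $|z|_J\le C\beta$. Using (2.6), we obtain for $t\ge t_1+T$
$$
\begin{aligned}
|h(t)|_J\le{}&C\Big(\delta+\delta^{1/2}\|u(t)\|+\beta^{-9}+\frac{rk}\beta\Big)\\
&+C\int_{t_1}^te^{-r(t-s)}\Big(\nu\|\nabla u\|+\beta\delta\|\psi\|_*+k\|u\|^2+\delta\|\nabla u\|^2\Big)ds .
\end{aligned}
$$
Lemma 3.1 then gives
$$
|h(t)|_J\le CN\Big(\delta+\Big(\frac{\beta\delta}r\Big)^{1/2}+\frac{rk}\beta+\frac{(\nu\beta)^{1/2}}r+\frac{\beta\delta}r+\frac{k\beta}{r^2}+\frac{\beta\delta}{\nu r}\Big).
$$
Now $\beta\delta/(\nu r)=X_k^{1/2}\le1$, while $\nu\le1$, $r\le\beta$ and $k\ge\kappa_{\min}$. Hence
$$
|h(t)|_J\le CN\big(X_k^{1/4}+rk/\beta\big).
$$
The sum over the dyadic sizes $k\le K$ is at most $CN(X_K^{1/4}+rK/\beta)\le\eta N$. ∎

### 3.3. The local energy balance

For $w\in\mathcal W_i$, set
$$
\mathcal B_i(w)=\int_\Omega\Big(\frac12(\psi-c_i)^2\partial_xw+\tau(\psi-c_i)w+\mathcal Dw\Big).
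$$
The function $w(\psi-c_i)$ belongs to $H_0^2(\Omega)$, and an integration by parts gives
$$
\big(h,\nabla^\perp(w(\psi-c_i))\big)=\int_\Omega\Big(\frac12(\psi-c_i)^2\partial_xw+\tau(\psi-c_i)w\Big). \tag{3.2}
$$

**Proposition 3.3.** *Let $w\in\mathcal W_i$ be fixed. For every window $W\subset[t_0+3T,\infty)$,*
$$
\Big\langle\Big|\mathcal B_i(w)+\frac1{2\beta}\frac d{dt}\int_\Omega w|u|^2\Big|\Big\rangle_W\le\eta N^2 .
$$

*Proof.* After a change of pressure, (1.1) reads
$$
\partial_tu-\nu\Delta u+\nabla\pi=-\beta h-ru-u\cdot\nabla u,\qquad \int_\Omega\pi=0 .
$$
We multiply by $wu=\nabla^\perp(w(\psi-c_i))-(\psi-c_i)\nabla^\perp w$ and use (3.2). This gives
$$
\begin{aligned}
\mathcal B_i(w)+\frac1{2\beta}\frac d{dt}\int_\Omega w|u|^2={}&\int_\Omega(\psi-c_i)\,h\cdot\nabla^\perp w+\frac\nu{2\beta}\int_\Omega|u|^2\Delta w\\
&+\frac1{2\beta}\int_\Omega|u|^2\,u\cdot\nabla w+\frac1\beta(u,\pi\nabla w).
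\end{aligned}
$$
We estimate the average over $W$ of the absolute value of each term on the right.

• The first term contributes at most $\eta N^2$, by Proposition 3.2. The second contributes at most $C\nu N/r$.

• Since $\|u\|_{L^3}^3\le C\|u\|^2\|\nabla u\|$, the third term contributes at most
$$
C\Big(\frac\beta{\nu r^2}\Big)^{1/2}N^{3/2}\le\eta N^2 .
$$

• For the pressure we use the maximal regularity of the Stokes system [12]. Let $1<p,q<\infty$, and let $v$ be the divergence-free solution of $\partial_tv-\nu\Delta v+\nabla\pi=F$ in $(0,s)\times\Omega$ with zero initial and boundary values. Then
$$
\|\nabla\pi\|_{L^p(0,s;L^q)}\le C(p,q,\Omega)\,\|F\|_{L^p(0,s;L^q)} .
$$
The constant does not depend on $s$. By rescaling time, it does not depend on $\nu$ either.

Write $W=[s,s+1/r]$. Choose a cut-off $0\le\theta(t)\le1$ which vanishes for $t\le s-1/r$, equals $1$ on $W$, and satisfies $|\theta'|\le Cr$. Then $(\theta u,\theta\pi)$ solves the Stokes system with source $F_1+F_2$, where
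$$
F_1=\theta'u-\theta(\beta h+ru),\qquad F_2=-\theta\,u\cdot\nabla u .
$$
Accordingly $\pi=\pi_1+\pi_2$ on $W$, with $\pi_1$ and $\pi_2$ of mean zero. We take $(p,q)=(2,2)$ for $F_1$ and $(p,q)=(3/2,6/5)$ for $F_2$. Since $\|u\cdot\nabla u\|_{L^{6/5}}\le C\|u\|^{2/3}\|\nabla u\|^{4/3}$, we get
$$
\langle\|\nabla\pi_1\|^2\rangle_W^{1/2}\le C\big(\beta\eta N+(r\beta N)^{1/2}\big),
$$
$$
\big\langle\|\nabla\pi_2\|_{L^{6/5}}^{3/2}\big\rangle_W^{2/3}\le C\Big(\frac{\beta N}r\Big)^{1/3}\Big(\frac{\beta N}\nu\Big)^{2/3}.
$$
The Gagliardo–Nirenberg inequality $\|\psi\|_{L^6(\mathbf R^2)}^3\le C\|\psi\|_*\|u\|^2$ gives $\langle\|\psi\|_{L^6}^3\rangle_W\le C\beta N^2/r$. By (2.2) and Hölder's inequality in time,
$$
\frac1\beta\big\langle|(u,\pi\nabla w)|\big\rangle_W\le C\Big(\eta+\Big(\frac r\beta\Big)^{1/2}\Big)N^2+C\Big(\frac\beta{\nu^2r^2}\Big)^{1/3}N^{5/3}.
$$
By (H), this is at most $\eta N^2$. ∎

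**Corollary 3.4.** *We have $N(t_\beta-3T)\le C$.*

*Proof.* Apply Proposition 3.3 to the weights $w_i$ of Lemma 1.1 and add the results. By Lemma 3.1, the averages over $W$ of the terms containing $\tau$, $\mathcal D$ and the time derivative are $O(N)$. Therefore
$$
N(t_0+3T)^2\le CN(t_0)+\eta N(t_0)^2 .
$$
For large $\beta$ this implies $N(t_0+3T)\le C+\frac12N(t_0)$. Starting from $N(t_*)\le C\beta$, we reach a uniform bound after $O(\log\beta)$ steps. These steps take a time $O(r^{-1}(\log\beta)^2)$, which is less than $t_\beta-t_*-3T$. ∎

No error term above grows faster than $\eta N^2$. This is why Theorem 1 holds for all initial data.

## 4. Proof of convergence

### 4.1. The energy balance selects the Sverdrup solution

The following statement involves none of the parameters. We shall use it again in Section 5.

**Proposition 4.1.** *Let $\bar\psi\in L^2(\Omega)$ satisfy $\mathbb P(\bar\psi e_y-\mathcal T)=0$. Let $\bar c\in\mathbf R^M$, with $\bar c_0=0$, and let $\mu,m_0,\dots,m_M$ be finite nonnegative measures on $\bar\Omega$. Assume that, for all $i$ and all $w\in\mathcal W_i$,*
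$$
\int_\Omega\Big(\frac12(\bar\psi-\bar c_i)^2\partial_xw+\tau(\bar\psi-\bar c_i)w\Big)+\frac12\int\partial_xw\,dm_i+\int w\,d\mu=0. \tag{4.1}
$$

1. *Then $\bar\psi=\psi^S$, $\bar c=c^S$, and $m_j(B_j)=0$ for every $j$.*
2. *If moreover all the $m_i$ are equal to one measure $m$, then $m=0$ and $\mu=\mu^S$.*

*Proof.* Since $\partial_x\bar\psi=\tau$, the first integrand in (4.1) equals $\frac12\partial_x\big(w(\bar\psi-\bar c_i)^2\big)$.

• Let $S$ be a channel going to $\Gamma_j$. In $S$ we have $\bar\psi-\bar c_j=\psi^0+\gamma(y)$ for some $\gamma\in L^2_{loc}(Y)$. Take $w$ as in (1.3), with $f\ge0$ and with $a$ nondecreasing and zero near $0$. Identity (4.1) for the index $j$ becomes
$$
\frac{a(1)}2\int_Yf\gamma^2\,dy+\frac12\int\partial_xw\,dm_j+\int w\,d\mu=0 .
$$
The three terms are nonnegative. Letting $f$ and $a$ vary, we obtain $\gamma=0$ and $m_j(S)=0$.

Thus $\bar\psi=\psi^0+\sum\bar c_j\mathbf 1_{B_j}$. Since $\nabla^\perp\zeta_i\in H$, the vector $\bar c$ solves the system which defines $c^S$. This proves the first assertion.

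• Integrating along horizontal segments, we now see that the first integral in (4.1) equals $-\int w\,d\mu^S$. Assume that $m_i=m$ for all $i$. Applying (4.1) to $\zeta_iw$ and summing over $i$, we get
$$
\frac12\int\partial_xw\,dm+\int w\,d\mu=\int w\,d\mu^S\qquad\text{for all }w\in C^\infty(\bar\Omega). \tag{4.2}
$$

Let $\Sigma=\bar\Omega\cap(\mathbf R\times Z)$. Taking $w=f(y)$ shows that $\mu$ and $\mu^S$ have the same marginal in $y$. Hence $\mu(\Sigma)=\mu^S(\Sigma)=0$. Taking $w=xf(y)$ shows that $\frac12m$ and $x(\mu^S-\mu)$ have the same marginal in $y$. Hence $m(\Sigma)=0$.

Finally, in any channel, take $w$ as in (1.3) with $f\ge0$ and $a(\xi)=\xi$. This function vanishes on the western coasts, so the right-hand side of (4.2) is zero. Both terms on the left are nonnegative. It follows that $m$ vanishes on the channel and on its two ends.

Therefore $m=0$, and (4.2) gives $\mu=\mu^S$. ∎

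The set $\Sigma$ contains all the degenerate layers described in [9]. The only property of it that we have used is $|Z|=0$.

### 4.2. Proof of Theorem 1

We apply the results of Section 3 with $t_0=t_\beta-3T$, so that $N\le C$. Proposition 3.2 gives
$$
\sup_{t\ge t_\beta}\|h(t)\|\to0, \tag{4.3}
$$
which implies the first assertion.

Cover $I$ by at most $r|I|+1$ windows contained in $[t_\beta,\infty)$. Corollary 3.4, Lemma 3.1 and Proposition 3.3 give
$$
\Big\langle\|\psi\|_*^2+\int_\Omega\mathcal D\Big\rangle_I\le C,\qquad |\langle\mathcal B_i(w)\rangle_I|\le\eta+\frac C{r|I|}\to0 .
$$
From any sequence $\beta\to\infty$ we can thus extract a subsequence along which $\langle\psi\rangle_I\rightharpoonup\bar\psi$ in $L^2(\Omega)$, $\langle c\rangle_I\to\bar c$, and
$$
\langle\mathcal D\rangle_I\rightharpoonup\mu,\qquad \big\langle\big((\psi-c_i)-(\bar\psi-\bar c_i)\big)^2\big\rangle_I\rightharpoonup m_i
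$$
as measures on $\bar\Omega$. Expanding the square shows that $\langle(\psi-c_i)^2\rangle_I\rightharpoonup(\bar\psi-\bar c_i)^2+m_i$. Hence (4.1) holds. Also $\mathbb P(\bar\psi e_y-\mathcal T)=0$, by (4.3). The first part of Proposition 4.1 gives $\bar\psi=\psi^S$, $\bar c=c^S$ and $m_j(B_j)=0$.

We next rule out time oscillations of the constants $c_i$. Set
$$
\phi(t)=\psi(t)-\psi^0-\sum_jc_j(t)\mathbf 1_{B_j}.
$$
Since $m_j(B_j)=0$, we have $\langle\int_A\phi^2\rangle_I\to0$ for every compact set $A\subset\bigcup_jB_j$. This union has full measure, and $\langle\|\phi\|^2\rangle_I$ is bounded. Therefore $\langle\|\phi\|_{L^1}^2\rangle_I\to0$.

On the other hand, for $1\le i\le M$,
$$
(h,\nabla^\perp\zeta_i)=\int_\Omega(\psi-\psi^S)\partial_x\zeta_i=\int_\Omega\phi\,\partial_x\zeta_i+\big(\Lambda(c-c^S)\big)_i .
$$
By (4.3) and Lemma 1.1, it follows that $\langle|c-c^S|^2\rangle_I\to0$.

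All the measures $m_i$ are therefore equal to the limit $m$ of $\langle(\psi-\psi^S)^2\rangle_I$. The second part of Proposition 4.1 gives $m=0$ and $\mu=\mu^S$. These limits do not depend on the subsequence, and Theorem 1 is proved. ∎

## 5. The case of weak or vanishing friction

In this section $\nu>0$ is fixed and $0\le r\le\beta^{2/3}$. Constants may depend on $\nu$. The constants in Theorem 2 will be uniform when $\mathcal T$ is replaced by $\alpha\mathcal T$ with $0\le\alpha\le1$.

### 5.1. A background flow

Let $\psi^1(x,y)=\int_0^x\tau(x',y)\,dx'$. The field $\psi^1e_y-\mathcal T$ is curl-free in $\mathbf R^2$, and so it is a gradient.

Let $\Psi\in C_c^\infty(\Omega)$, $U=\nabla^\perp\Psi$ and $v=u-U$. Then
$$
\begin{aligned}
\frac12\frac d{dt}\|v\|^2+\nu\|\nabla v\|^2+r\|v\|^2={}&-(v\cdot\nabla U,v)+(U\otimes U,\nabla v)-\nu(\nabla U,\nabla v)\\
&-r(U,v)+\beta\big((\psi^1-\Psi)e_y,v\big).
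\end{aligned}\tag{5.1}
$$

Given $\gamma>0$, choose $R>1$ and a smooth function $\chi:[0,\infty)\to[0,1]$ such that
$$
\chi=0\text{ on }[0,1],\qquad \chi=1\text{ on }[R,\infty),\qquad |z\chi'(z)|+|z^2\chi''(z)|\le\gamma .
$$
A fixed function of $\log z/\log R$, with $R$ large, has these properties. Take $\Psi=\chi(\beta^{1/3}d)\,\psi^1$. Then $|\nabla U|\le C_0(1+\gamma d^{-2})$, where $C_0$ depends neither on $\gamma$ nor on $\beta$. By Hardy's inequality we can fix $\gamma$ so that
$$
|(v\cdot\nabla U,v)|\le\frac\nu4\|\nabla v\|^2+C_0\|v\|^2 .
$$
With $\chi$ now fixed, we have
$$
\|U\|^2\le C\beta^{1/3},\qquad \|U\|_{L^4}^4+\|\nabla U\|^2+r\|U\|^2+\beta^2\|d\,(\psi^1-\Psi)\|^2\le C\beta .
$$
Using Hardy's inequality once more for the last term of (5.1), we obtain
$$
\frac d{dt}\|v\|^2+\nu\|\nabla v\|^2+r\|v\|^2\le C(\|v\|^2+\beta).
$$
By Gronwall's lemma, for $0\le s\le t\le s+1$,
$$
\|u(t)\|^2+\int_s^t\big(\nu\|\nabla u\|^2+r\|u\|^2\big)\le C_1\big(\|u(s)\|^2+\beta\big). \tag{5.2}
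$$
The constant $C_1$ may be large, but it does not depend on $\beta$.

### 5.2. Damping of the large scales

No basin mode satisfies the no-slip condition. We need a uniform version of this fact. Define the Hilbertian seminorm
$$
\|F\|_\sharp=\sup\big\{|(F,\nabla^\perp\varphi)|:\ \varphi\in C_c^\infty(\Omega;\mathbf C),\ \|\varphi\|_{H^4}\le1\big\}.
$$

**Lemma 5.1.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\sigma\in\mathbf R$ and all complex $v\in V$,*
$$
\|v\|^2\le\varepsilon\|\nabla v\|^2+C_\varepsilon\|(\mathrm i\sigma+L)v\|_\sharp^2 .
$$

*Proof.* Otherwise there are $\sigma_n$ and $v_n$ such that $\|v_n\|=1$, $\|\nabla v_n\|^2\le1/\varepsilon$ and $\|(\mathrm i\sigma_n+L)v_n\|_\sharp\to0$. Along a subsequence, $v_n$ converges in $L^2$ to some $v=\nabla^\perp\psi\in V$ with $\|v\|=1$, and $(\sigma_n,1)/\sqrt{1+\sigma_n^2}$ converges to some $(a,b)\ne(0,0)$. Then
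$$
\mathrm ia\Delta\psi+b\,\partial_x\psi=0\quad\text{in }\Omega .
$$
The extension of $\psi$ belongs to $H^2(\mathbf R^2)$ and is locally constant outside $\bar\Omega$. The equation therefore holds in the whole plane. Its symbol vanishes only on a null set, so $\psi=0$. This is a contradiction. ∎

*Proof of Theorem 2.* Let $s\ge0$ and $A=\sup_{[s,s+1]}\|u\|$. Let $\theta\in C_c^\infty(0,1)$ be a nonzero function with $0\le\theta\le1$, and write $\theta_s(t)=\theta(t-s)$. By (2.3),
$$
\|(\beta^{-1}\partial_t+L)(\theta_su)\|_\sharp\le C_\theta\big(1+\beta^{-1}(A+1+r)A\big).
$$
We apply Lemma 5.1 to the Fourier transform in time of $\theta_su$. Plancherel's theorem gives
$$
\int\theta_s^2\|u\|^2\,dt\le\varepsilon\int_s^{s+1}\|\nabla u\|^2\,dt+C_{\varepsilon,\theta}\Big(1+\big(\beta^{-2}A^2+\beta^{-2/3}\big)A^2\Big). \tag{5.3}
$$

• Suppose that $\|u(s)\|\le\varepsilon_0\beta$. By (5.2), the right-hand side of (5.3) is at most
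$$
\Big(C\varepsilon+C_{\varepsilon,\theta}\big(\varepsilon_0^2+\beta^{-2/3}\big)\Big)\big(\|u(s)\|^2+\beta\big).
$$
Applying (5.2) between $t$ and $s+1$ and integrating against $\theta_s^2$, we also have
$$
\|u(s+1)\|^2\int\theta^2\le C_1\int\theta_s^2\|u\|^2\,dt+C_1\beta .
$$
We fix $\theta$, then choose $\varepsilon$ small, then $\varepsilon_0$ small, and finally $\beta_0$ large. This yields
$$
\|u(s+1)\|^2\le e^{-1}\|u(s)\|^2+C\beta\le\varepsilon_0^2\beta^2 .
$$
By induction, $\|u(n)\|^2\le e^{-n}\|u_{in}\|^2+C\beta$ for all integers $n\ge0$. Together with (5.2), this proves (1.4).

• Suppose now that $e^{-t}\|u_{in}\|^2\le\beta$, and take $s=t$. Then $A^2\le C\beta$. By (5.3) and (1.4),
$$
\limsup_{\beta\to\infty}\ \beta^{-1}\int\theta_t^2\|u\|^2\le C\varepsilon
$$
for all $\varepsilon$ and $\theta$, so this limit is zero. Letting $\theta$ approach $1$ and using $A^2\le C\beta$, we get $\int_t^{t+1}\|u\|^2=o(\beta)$.

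By (1.4) we also have $r\int_t^{t+1}\|u\|\le C(r\beta)^{1/2}=o(\beta)$. Integrating (2.3) in time, we obtain for every $\varphi\in C_c^\infty(\Omega)$
$$
\Big|\int_t^{t+1}(\partial_x\psi-\tau,\varphi)\Big|\le\frac{C_\varphi}\beta\Big(A+\int_t^{t+1}\big(\|u\|^2+r\|u\|\big)\Big), \tag{5.4}
$$
and the right-hand side tends to zero. ∎

### 5.3. Stationary solutions

*Proof of Theorem 3.* Letting $t\to\infty$ in (1.4), we see that every stationary solution with $\|u\|\le\varepsilon_0\beta$ satisfies
$$
\|\nabla u\|^2+r\|u\|^2\le C\beta. \tag{5.5}
$$

**First step: existence.** For $\alpha\in[0,1]$ and $u\in V$, let $v=\mathcal K_\alpha(u)\in V$ be the solution of
$$
\nu(\nabla v,\nabla\Phi)+r(v,\Phi)+\beta(Lv,\Phi)=(u\otimes u,\nabla\Phi)+\alpha\beta(\mathcal T,\Phi)\qquad\text{for all }\Phi\in V .
$$
This defines a compact homotopy, because $V$ embeds compactly in $L^4$. The fixed points of $\mathcal K_\alpha$ are the stationary solutions with wind $\alpha\mathcal T$.

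For large $\beta$, the ball $\{\|\nabla u\|\le\beta^{3/4}\}$ is contained in $\{\|u\|\le\varepsilon_0\beta\}$. By (5.5), which is uniform in $\alpha$, there is no fixed point on its boundary. Moreover, if $u=\lambda\mathcal K_0(u)$ with $\lambda\in[0,1]$, then testing with $u$ gives $u=0$. The Leray–Schauder degree of $\mathrm{Id}-\mathcal K_1$ in the ball is therefore $1$, and $\mathcal K_1$ has a fixed point there.

**Second step: a bound on $\psi$.** We use the following inequality in the plane:
$$
\|f\|_{L^\infty}^2+\|\nabla f\|_{L^2}^2\le C\|f\|_{L^2}\|\nabla^2f\|_{L^2}. \tag{5.6}
$$
Together with (5.5), it gives $\|\psi\|_{L^\infty}^2+\|u\|^2\le C\beta^{1/2}\|\psi\|_*$.

Let $w\in\mathcal W_i$, and test the equation with $\nabla^\perp(w(\psi-c_i))\in V$. We use (3.2) and the identity $u\cdot\nabla u=\frac12\nabla|u|^2+(\Delta\psi)\,u^\perp$. With the notation
$$
F_i=\beta^{-1}(\psi-c_i)\,(\Delta\psi)\,u,
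$$
we find
$$
\Big|\mathcal B_i(w)+\int_\Omega F_i\cdot\nabla w\Big|\le\frac C\beta\big(\|\nabla u\|\,\|u\|+r\|u\|\,\|\psi\|_*\big)\le C\beta^{-1/6}\big(1+\|\psi\|_*\big). \tag{5.7}
$$
Furthermore,
$$
\|F_i\|_{L^1}\le C\beta^{-1}\|\psi\|_{L^\infty}\|\nabla u\|\,\|u\|\le C\|\psi\|_* .
$$
Taking the weights of Lemma 1.1, we obtain $\|\psi\|_*^2\le C(1+\|\psi\|_*)$. Hence $\|\psi\|_*\le C$ and $\|u\|\le C\beta^{1/4}$.

Along a subsequence, we therefore have $\psi\rightharpoonup\bar\psi$ in $L^2(\Omega)$ and $c\to\bar c$. We may also assume that, as measures on $\bar\Omega$,
$$
(\psi-\bar\psi)^2\rightharpoonup m,\qquad \mathcal D\rightharpoonup\mu,\qquad F_i\rightharpoonup\bar F_i .
$$
Passing to the limit in (2.3), with smooth compactly supported $\Phi$, gives $\mathbb P(\bar\psi e_y-\mathcal T)=0$. By (5.7), identity (4.1) holds with $m_i=m$ and with the additional term $\int\nabla w\cdot d\bar F_i$ on its left-hand side.

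**Third step: the limiting flux is atomic.** Let $\phi=\psi-c_i$, defined on $\mathbf R^2$. Let $n_i$ be the local weak limit of $\phi^2$. It is the sum of $m$ and of a locally integrable function.

For a fixed nonnegative $\chi\in C_c^\infty(\mathbf R^2)$, we have
$$
\|\nabla^2(\chi\phi)\|_{L^2(\mathbf R^2)}=\|\chi\nabla u\|+O(\beta^{1/4}),\qquad \|\chi u\|=\|\nabla(\chi\phi)\|_{L^2(\mathbf R^2)}+O(1).
$$
Applying (5.6) to $\chi\phi$, we obtain
$$
\int_\Omega\chi^3|F_i|\le\frac C\beta\|\chi\phi\|_{L^\infty}\|\chi u\|\,\|\chi\nabla u\|\le\frac C\beta\|\chi\phi\|_{L^2(\mathbf R^2)}\|\chi\nabla u\|^2+o(1),
$$
where $C$ does not depend on $\chi$. We pass to the limit, and then let $\chi$ decrease to the indicator function of a compact set. By inner regularity,
$$
|\bar F_i|(A)\le C\,n_i(A)^{1/2}\mu(A)\qquad\text{for every Borel set }A\subset\bar\Omega. \tag{5.8}
$$
The complement in $\bar\Omega$ of the atoms of $m$ can be split into finitely many sets of arbitrarily small $n_i$-measure. Summing (5.8) over these sets shows that $\bar F_i$ is carried by the atoms of $m$.

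**Fourth step: cancellation of the atoms.** Let $P\in\Omega\cup\Gamma_i$ and $w_*\in C_c^\infty(\mathbf R^2)$. In the limiting identity, take $w=\rho\,w_*((\cdot-P)/\rho)$ and let $\rho\to0$. Since $\nabla w_*(0)$ is arbitrary, dominated convergence gives
$$
\tfrac12m(\{P\})\,e_x+\bar F_i(\{P\})=0. \tag{5.9}
$$
Thus, for $w\in\mathcal W_i$, the term containing $\bar F_i$ cancels the contribution of the atoms of $m$. It follows that (4.1) holds with every $m_i$ equal to the non-atomic part of $m$.

By Proposition 4.1, this part vanishes, and $\bar\psi=\psi^S$, $\bar c=c^S$, $\mu=\mu^S$. Since $\mu^S$ has no atoms, (5.8) and (5.9) show that $m$ has no atoms either. Hence $m=0$. The limits do not depend on the subsequence, and the proof is complete. ∎

## 6. Discussion: physical relevance of the assumptions

• The dissipation law is the one predicted by the linear theories of Stommel and Munk. In a simply connected basin lying between two graphs, the total dissipation is
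$$
\frac\beta2\int\Big(\int_{x_W(y)}^{x_E(y)}\tau\,dx\Big)^2dy+o(\beta).
$$
Theorem 1 shows that this value, and its distribution along the coast, persist whatever the dynamics inside the boundary current may be. This agrees with the phenomenon observed in [20]. Those simulations, however, lie in a more inertial regime than (H).

• The inertial width is $\delta_I=\beta^{-1/2}$. Under the assumptions of our theorems, it is much smaller than $\max(\delta_M,\delta_S)$. Convection may then dominate viscosity for eddies of the size of the layer, but it does not enter the laminar profile. The regime $\delta_I\gtrsim\max(\delta_M,\delta_S)$ is the one relevant to the separation of the Gulf Stream [8, 21], and it is not covered here.

• In Theorem 1, friction keeps the kinetic energy below $C\beta/r$ and damps the basin modes. When $r=0$, Theorem 2 still bounds the dissipation by $C\beta$. But our estimates do not exclude that the western current sends part of its energy across the basin, through waves or fast vortices. This is the obstacle to extending Theorem 3 to time-dependent solutions.

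## Appendix A. The case of islands: proof of Lemma 1.1

• Set $X_i=\max_{\Gamma_i}x$. We first show that, for each $i\ge1$, some channel goes from $\Gamma_i$ to a coast $\Gamma_{j(i)}$ with $X_{j(i)}>X_i$.

Near an easternmost point of $\Gamma_i$, the coast is a graph $x=X(y)$ with the fluid on its eastern side. For some $\rho>0$ and all nearby latitudes, the segment $X(y)<x\le X_i+\rho$ lies in $\Omega$. Choosing such a latitude outside $Z$ gives the required channel.

Since $X_i$ increases at each step, the sequence $i,\ j(i),\ j(j(i)),\dots$ reaches $0$.

• Let $l_{ij}$ be the total height of the channels going from $\Gamma_i$ to $\Gamma_j$. Since $\Gamma_i$ is a closed curve, $\int_\Omega\partial_x\zeta_i=0$. With $c_0=0$, we therefore have
$$
(\Lambda c)_i=\sum_{j=0}^M(c_j-c_i)\int_{B_j}\partial_x\zeta_i=\sum_{j=0}^Ml_{ij}(c_i-c_j).
$$
Suppose that $\Lambda c=0$ and $\max_jc_j>0$. Among the indices at which the maximum is attained, choose $i$ with $X_i$ as large as possible. All the terms of the last sum are then nonnegative, and the term $j=j(i)$ is positive. This is a contradiction. The same argument applies to $-c$, so $c=0$.

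• Since $\sum_i\partial_x(x\zeta_i)=1$, we have
$$
\sum_{i=0}^M\int_\Omega(\psi-c_i)^2\partial_x(x\zeta_i)\ge\frac12\|\psi\|^2-C|c|^2 .
$$
Consider a channel going from $\Gamma_i$ to $\Gamma_{j(i)}$. Choose $f\ge0$ with integral $1$, and a nondecreasing function $a$ equal to $0$ near $0$ and to $1$ near $1$. The weights
$$
w=f(y)\,a(\xi)\in\mathcal W_{j(i)},\qquad w'=f(y)\,(a(\xi)-1)\in\mathcal W_i
$$
have the same $x$-derivative, which is nonnegative and has integral $1$. Therefore
$$
\int_\Omega(\psi-c_{j(i)})^2\partial_xw+\int_\Omega(\psi-c_i)^2\partial_xw'\ge\frac12(c_i-c_{j(i)})^2 .
$$
Since every chain reaches $0$, we have $|c|^2\le C\sum_{i\ge1}(c_i-c_{j(i)})^2$. A linear combination of these weights, with sufficiently large positive coefficients, proves the second assertion. ∎

## Appendix B. A runaway solution: proof of Proposition 1.4

We use the dipole found by Stern [24] for the inviscid equation. Let $k$ be a positive zero of the Bessel function $J_2$, so that $J_1(k)\ne0$. In polar coordinates $(\rho,\vartheta)$, set
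$$
\Psi_*=\frac1{k^2}\Big(\frac{J_1(k\rho)}{J_1(k)}-\rho\Big)\sin\vartheta,\qquad U_*=\nabla^\perp\Psi_* .
$$
The function $\Psi_*$ is smooth in the plane and vanishes at $\rho=1$. Its normal derivative also vanishes there, because $kJ_1'(k)-J_1(k)=-kJ_2(k)=0$. Thus $U_*\in V$.

Moreover $\Delta\Psi_*+y=-k^2\Psi_*$, so that $U_*\cdot\nabla(\Delta\Psi_*+y)=0$. Choose $\mathcal T=-\nu\Delta U_*$ in a neighbourhood of $\bar\Omega$. Then $\psi=\beta\Psi_*$ solves (1.2) with $r=0$, for every $\beta$. Since the disc is simply connected, $\beta U_*$ solves (1.1). ∎

For this wind and for large $\beta$, the runaway solution coexists with the stationary solution given by Theorem 3.
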